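\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\eps}{\varepsilon}
\newcommand{\Pol}{\mathcal{P}}
\newcommand{\bd}{\partial}
\newcommand{\fn}{\mbox{\textsc{fn}}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{A Short Proof of the Coreset Theorem for\\ Furthest-Neighbor Queries in a Simple Polygon}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
De~Berg and Theocharous showed that every set $P$ of $n$ points in a simple polygon with $m$ vertices has a subset of size $O(1/\eps^2)$ that preserves, up to a factor $1-\eps$, the geodesic distance from every query point to its furthest neighbor. We give a short proof of their theorem, with size at most $2\lceil 2/\eps\rceil+2$ and construction time $O((n+m)\log(n+m))$. Extend the diameter of $P$ to a shortest path between boundary points $s$ and $t$. On each side of this path, group the points by the difference of their distances to $s$ and $t$, and keep from each group a point for which the sum of these distances is largest. Together with the two ends of the diameter, these points form the coreset.
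\end{abstract}

\section{Introduction}

\paragraph{Background and problem statement.}
A furthest-neighbor query on a point set $P$ specifies a point $q$ and asks for a point $\fn(q,P)\in P$ at maximum distance from $q$. We consider the setting where $P$ consists of $n$ points in a simple polygon $\Pol$ with $m$ vertices, and the distance $d(u,v)$ is the length of the shortest path from $u$ to $v$ within $\Pol$. Exact answers can be read off from the geodesic furthest-point Voronoi diagram~\cite{AFW}, but this may require storing all of $P$. For approximate answers a small subset is enough. A set $C\subseteq P$ is an \emph{$\eps$-coreset} if
\[
 d(q,\fn(q,C))\ \geq\ (1-\eps)\cdot d(q,\fn(q,P))\qquad\text{for all } q\in\Pol .
\]
De~Berg and Theocharous~\cite{BT} proved that for every $0<\eps\leq 1$ an $\eps$-coreset of size $O(1/\eps^2)$ exists and can be found in $O\bigl(\frac1\eps(n\log(1/\eps)+(n+m)\log(n+m))\bigr)$ time. Their proof cuts the diameter of $P$ into short pieces and selects five types of points for each piece, using pockets and cones of directions. It then analyzes edge directions in pseudo-triangles, and adds a further construction for queries outside the relative convex hull of~$P$.

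\paragraph{Our contribution.}
We prove this theorem, including the running time, with one selection rule and two short geometric lemmas. The rule looks only at a point's distances to two fixed boundary points and at the side of the diameter on which it lies. The analysis uses the triangle inequality and three standard properties of simple polygons, listed in Fact~\ref{fact}. It involves no angles and needs no general-position assumption. Both bounds improve along the way: the size becomes $O(1/\eps)$, and the running time no longer depends on~$\eps$.

\paragraph{Related work.}
In the Euclidean plane, $\eps$-kernels~\cite{AHV} give coresets of size $O(1/\sqrt{\eps})$. De~Berg, Bose, and Theocharous~\cite{BBT} obtained size $O(1/\eps)$ in $(\alpha,\beta)$-covered polygons. Kluk et al.~\cite{Kluk} obtained size polynomial in $1/\eps$ in planar metrics and in polygons with holes, through VC-dimension and a bound on the length of comatchings.

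The closest work is by Banilower and Sitchinava~\cite{BS}, who proved that the optimal size in a simple polygon is $\Theta(1/\sqrt{\eps})$. Their size bound is better than ours. They associate with each point its distance function along the extended diameter, and select the points whose functions have the highest supporting lines at sampled slopes. The analysis compares these functions with Euclidean ones through the quadratic CAT(0) inequality, and matches supporting slopes of the query and its furthest neighbor. It also invokes the main structural lemma of de~Berg and Theocharous~\cite[Lemma~5]{BT}, which is proved by a case analysis over four regions. Our proof needs none of these steps.

Several of our ingredients come from earlier work. Splitting the polygon along the extended diameter, moving a query backwards along its shortest path, and playing a crossing off against the maximality of the diameter are all from~\cite{BT}. The two paths in our Lemma~\ref{lem:same} appear in~\cite[Lemma~10, Case~1]{BS}, where they settle one of the same-side cases. Observation~\ref{obs:swap} is the usual Monge inequality; see for instance~\cite{HS}. Classifying points by rounded distances to landmarks, or by differences of such distances, is familiar from diameter algorithms for planar graphs~\cite{WY,LP}. What we add is Lemma~\ref{lem:opposite} and the selection rule it leads to, which show that two landmarks suffice.

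\paragraph{Overview of our technique.}
We first reduce to queries $x$ on the boundary of $\Pol$. The extended diameter, with endpoints $s$ and $t$, splits $\Pol$ into two sides. A point of $P$ on the same side as $x$ is never further from $x$ than both ends of the diameter, so we need only consider points $p$ on the opposite side.

Suppose we replace $p$ by a point $c$ on the same side as $p$, with $d(s,c)+d(t,c)\geq d(s,p)+d(t,p)$. Then $c$ cannot lie inside the geodesic triangle $spt$, so the shortest path from $x$ to $c$ has to meet one of the shortest paths from $p$ to $s$ and to $t$. This implies that $x$ loses no more distance by the replacement than $s$ or $t$ does. Hence a representative that is good for the two queries $s$ and $t$ is good for all queries on the opposite side.

\section{A coreset for furthest-neighbor queries in a simple polygon}

This section establishes the size and the approximation guarantee in the following theorem. The running time is the subject of Section~\ref{sec:alg}.

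\begin{theorem}\label{thm:main}
Let $P$ be a set of $n$ points in a simple polygon $\Pol$ with $m$ vertices, and let $0<\eps\leq 1$. Then $P$ has an $\eps$-coreset of size at most $2\lceil 2/\eps\rceil+2$, and such a coreset can be computed in $O((n+m)\log(n+m))$ time.
\end{theorem}

\paragraph{Notation and terminology.}
The polygon $\Pol$ includes its boundary $\bd\Pol$, and all paths lie in $\Pol$. We write $\pi(u,v)$ for the shortest path from $u$ to $v$, and $u\to v\to w$ for the concatenation of $\pi(u,v)$ and $\pi(v,w)$. Two paths \emph{meet} if they have a common point.

\begin{fact}\label{fact}
A simple polygon $\Pol$ has the following properties.
\begin{enumerate}
\item[(i)] \emph{Extension.} Shortest paths are unique, and every $\pi(u,v)$ can be extended beyond $v$ to the boundary: there is a point $y\in\bd\Pol$ with $v\in\pi(u,y)$.
\item[(ii)] \emph{Convexity.} For every $u\in\Pol$, the function $d(u,\cdot)$ is convex along every shortest path, parameterized by arc length.
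\item[(iii)] \emph{Crossing.} If $u_1,u_2,u_3,u_4$, not necessarily distinct, occur in this cyclic order on $\bd\Pol$, then every path from $u_1$ to $u_3$ meets every path from $u_2$ to $u_4$.
\end{enumerate}
\end{fact}

For (i), recall that in a simple polygon any two points are joined by exactly one locally shortest path (see \cite{Bishop} and \cite[Proposition~II.1.4]{BH}). So if $v\notin\bd\Pol$, we can prolong the last edge of $\pi(u,v)$ until it reaches the boundary, using any direction if $u=v$. If $v\in\bd\Pol$, we take $y=v$. Property~(ii) is due to Pollack, Sharir, and Rote~\cite{PSR}; see also \cite[Proposition~II.2.2]{BH}. Property~(iii) is a standard consequence of the Jordan curve theorem.

When two paths meet, we can exchange their parts after a common point without changing the total length. This gives the following.

\begin{observation}\label{obs:swap}
If a path from $u$ to $u'$ meets a path from $v$ to $v'$, then $d(u,v')+d(v,u')$ is at most the sum of the lengths of the two paths.
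\end{observation}

Assume $n\geq 2$, as otherwise we take $C=P$. Choose $a,b\in P$ at maximum distance $D:=d(a,b)$, and let $\Gamma:=\pi(a,b)$. Extend $\Gamma$ at both ends to a shortest path $\Gamma^*=\pi(s,t)$ with $s,t\in\bd\Pol$, on which $s,a,b,t$ occur in this order. The points $s$ and $t$ split $\bd\Pol$ into two closed arcs $B_1$ and $B_2$. For $i\in\{1,2\}$, the \emph{side} $\Pol_i$ is the set of points that can be joined to $B_i$ by a path disjoint from $\Gamma^*$. Neither side contains a point of $\Gamma^*$, and the two sides are disjoint by Fact~\ref{fact}(iii).

\subsection{Reduction to query points on the boundary}

It is enough to achieve a small additive error on $\bd\Pol$.

\begin{lemma}\label{lem:boundary}
Let $C\subseteq P$. Suppose that for all $x\in\bd\Pol$ and $p\in P$ there is a point $c\in C$ with $d(x,c)\geq d(x,p)-\eps D/2$. Then $C$ is an $\eps$-coreset.
\end{lemma}

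\begin{proof}
Let $q\in\Pol$ and $p:=\fn(q,P)$. Extend $\pi(p,q)$ beyond $q$ to a point $x\in\bd\Pol$, and let $c$ be the point given for $x$ and $p$. Then
\[
 d(q,c)\ \geq\ d(x,c)-d(x,q)\ \geq\ d(x,p)-d(x,q)-\eps D/2\ =\ d(q,p)-\eps D/2 .
\]
Since $D\leq d(q,a)+d(q,b)\leq 2d(q,p)$, this is at least $(1-\eps)\,d(q,p)$.
\end{proof}

\subsection{The coreset construction and its analysis}

For $v\in\Pol$, define
\[
 \sigma(v):=d(s,v)+d(t,v)\qquad\text{and}\qquad \delta(v):=d(s,v)-d(t,v).
\]
By uniqueness of shortest paths, $\sigma$ takes its minimum value $d(s,t)$ exactly on $\Gamma^*$. For $p,p'\in P$ we have $|\delta(p)-\delta(p')|\leq 2d(p,p')\leq 2D$, so the values of $\delta$ on $P$ lie in an interval of length $2D$. Partition this interval into $k:=\lceil 2/\eps\rceil$ intervals $I_1,\dots,I_k$ of equal length, which is at most $\eps D$.

\paragraph{Coreset definition.}
The coreset $C$ consists of $a$, $b$, and one point maximizing $\sigma$ in each non-empty group
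\[
 G_{i,j}:=\{p\in P\cap\Pol_i \ :\ \delta(p)\in I_j\},\qquad i\in\{1,2\},\quad 1\leq j\leq k .
\]
Thus $|C|\leq 2k+2$.

\medskip
We state the next two lemmas for a query on $B_1$; they hold equally with the indices $1$ and $2$ exchanged. Figure~\ref{fig} illustrates both proofs.

\begin{figure}[t]
\centering
\begin{tikzpicture}[scale=1.1,font=\small]
\begin{scope}
 \draw[fill=gray!8] (0,0)--(0.9,1.5)--(3.9,1.5)--(4.8,0)--(3.9,-1.5)--(0.9,-1.5)--cycle;
 \draw[gray] (0,0)--(4.8,0);
 \draw[dashed] (4.35,-0.75)--(1.5,-0.75);
 \draw[very thick,blue] (4.35,-0.75)--(1,0)--(0,0);
 \draw[very thick,red] (4.8,0)--(3.8,0)--(1.5,-0.75)--(0.45,-0.75);
 \fill (0,0) circle (1.5pt) node[left]{$s$};
 \fill (4.8,0) circle (1.5pt) node[right]{$t$};
 \fill (1,0) circle (1.5pt) node[above]{$a$};
 \fill (3.8,0) circle (1.5pt) node[above]{$b$};
 \fill (4.35,-0.75) circle (1.5pt) node[right]{$x$};
 \fill (1.5,-0.75) circle (1.5pt) node[below]{$p$};
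 \fill (0.45,-0.75) circle (1.5pt) node[left]{$y$};
 \node[below] at (1.8,-1.5) {$B_1$};
 \node[above] at (1.8,1.5) {$B_2$};
 \node at (-0.1,1.5) {(i)};
\end{scope}
\begin{scope}[xshift=6.4cm]
 \draw[fill=gray!8] (0,0)--(0.9,1.5)--(3.9,1.5)--(4.8,0)--(3.9,-1.5)--(0.9,-1.5)--cycle;
 \draw[gray] (0,0)--(4.8,0);
 \draw[dashed] (2,0.8)--(2.9,1);
 \draw[very thick,red] (0,0)--(2,0.8)--(4.8,0);
 \draw[very thick,blue] (3,-1.5)--(2.9,1)--(4.047,1.255);
 \fill (0,0) circle (1.5pt) node[left]{$s$};
 \fill (4.8,0) circle (1.5pt) node[right]{$t$};
 \fill (2,0.8) circle (1.5pt) node[above]{$p$};
 \fill (2.9,1) circle (1.5pt) node[above]{$c$};
 \fill (4.047,1.255) circle (1.5pt) node[right]{$y$};
 \fill (3,-1.5) circle (1.5pt) node[below]{$x$};
 \fill (2.92,0.537) circle (1.5pt) node[below left]{$w$};
 \node[below] at (1.8,-1.5) {$B_1$};
 \node[above] at (1.8,1.5) {$B_2$};
 \node at (-0.1,1.5) {(ii)};
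\end{scope}
\end{tikzpicture}
\caption{The two paths that meet in (i) Lemma~\ref{lem:same} and (ii) Lemma~\ref{lem:opposite}. Shortest paths are drawn as straight segments.}
\label{fig}
\end{figure}

\begin{lemma}\label{lem:same}
If $x\in B_1$ and $p\in P\setminus\Pol_2$, then $d(x,p)\leq\max\{d(x,a),d(x,b)\}$.
\end{lemma}

\begin{proof}
Extend $\pi(x,p)$ beyond $p$ to a point $y\in\bd\Pol$. If $\pi(p,y)$ contains a point $z\in\Gamma$, then $d(x,p)\leq d(x,z)\leq\max\{d(x,a),d(x,b)\}$ by convexity. So assume that $\pi(p,y)$ avoids $\Gamma$. We claim that, possibly after exchanging the names of $(a,s)$ and $(b,t)$, the paths
\[
 x\to a\to s\qquad\text{and}\qquad t\to b\to p\to y
\]
meet. If $\pi(p,y)$ meets $\Gamma^*$, choose the names so that it meets $\pi(a,s)$. If it does not, then $y\in B_1$, because $p\notin\Pol_2$. In that case choose the names so that $s,y,x,t$ occur in this order on $B_1$, and apply Fact~\ref{fact}(iii). This proves the claim.

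Observation~\ref{obs:swap} now gives
\[
 d(x,y)+d(t,s)\ \leq\ d(x,a)+d(a,s)+d(t,b)+d(b,p)+d(p,y).
\]
Substituting $d(x,y)=d(x,p)+d(p,y)$ and $d(t,s)=d(t,b)+D+d(a,s)$ leaves $d(x,p)+D\leq d(x,a)+d(b,p)$. Since $d(b,p)\leq D$, we obtain $d(x,p)\leq d(x,a)$.
\end{proof}

\begin{lemma}\label{lem:opposite}
Let $x\in B_1$, and let $p,c\in\Pol_2$ satisfy $\sigma(p)\leq\sigma(c)$. Then
\[
 d(x,p)-d(x,c)\ \leq\ \max\{\,d(s,p)-d(s,c),\ d(t,p)-d(t,c)\,\}.
\]
\end{lemma}

\begin{proof}
We may assume $p\neq c$. Extend $\pi(p,c)$ beyond $c$ to a point $y\in\bd\Pol$. The function $\sigma$ is convex along $\pi(p,y)$ and $\sigma(p)\leq\sigma(c)$, so on all of $\pi(c,y)$ we have $\sigma\geq\sigma(c)>d(s,t)$. Hence $\pi(c,y)$ avoids $\Gamma^*$. As $c\notin\Pol_1$, it follows that $y\in B_2$.

By Fact~\ref{fact}(iii), the path $x\to c\to y$ meets the path $s\to p\to t$. Say it meets $\pi(r,p)$ at a point $w$, where $r\in\{s,t\}$. If $w\in\pi(c,y)$, then $c\in\pi(p,w)\subseteq\pi(p,r)$, so we can take $c$ as the common point instead. In either case $\pi(x,c)$ meets $\pi(r,p)$, and Observation~\ref{obs:swap} gives $d(x,p)+d(r,c)\leq d(x,c)+d(r,p)$.
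\end{proof}

\paragraph{Proof of the approximation guarantee in Theorem~\ref{thm:main}.}
We verify the condition of Lemma~\ref{lem:boundary}. Let $x\in\bd\Pol$, say $x\in B_1$, and let $p\in P$. If $p\notin\Pol_2$, then by Lemma~\ref{lem:same} we can take $c=a$ or $c=b$. If $p\in\Pol_2$, let $c\in C$ be the point selected from the group of $p$. Then $c\in\Pol_2$, $\sigma(p)\leq\sigma(c)$, and $|\delta(p)-\delta(c)|\leq\eps D$. Because $d(s,\cdot)=(\sigma+\delta)/2$ and $d(t,\cdot)=(\sigma-\delta)/2$, both $d(s,p)-d(s,c)$ and $d(t,p)-d(t,c)$ are at most $\eps D/2$. Lemma~\ref{lem:opposite} yields $d(x,c)\geq d(x,p)-\eps D/2$, as required. \qed

\section{An efficient algorithm to construct the coreset}\label{sec:alg}

As usual for geodesic distances, we work in the real RAM with square roots. If $n\leq k$ we return $P$, so assume $k<n$.

\paragraph{Preprocessing.}
We use three standard tools.
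\begin{itemize}
\item A pair $a,b\in P$ at maximum geodesic distance can be found in $O((n+m)\log(n+m))$ time~\cite{Toussaint,Suri}.
\item After $O(m\log m)$ preprocessing time, $d(u,v)$ can be computed for any $u,v\in\Pol$ in $O(\log m)$ time, and $\pi(u,v)$ can be reported in $O(m)$ time~\cite{GH}.
\item A planar subdivision of size $O(m)$ can be preprocessed in $O(m\log m)$ time for point location in $O(\log m)$ time~\cite{Kirkpatrick}.
\end{itemize}
We compute $a$, $b$, and $\Gamma$, and find $s$ and $t$ by testing the two prolonged end edges of $\Gamma$ against all edges of $\Pol$. We then build the subdivision formed by $\bd\Pol$ and $\Gamma^*$, which has size $O(m)$, and label each component of $\Pol\setminus\Gamma^*$ by the arc $B_i$ that it contains a point of.

\paragraph{Selecting the points.}
For each $p\in P$, two distance queries give $\sigma(p)$ and $\delta(p)$, and one point-location query gives the side of $p$, if it has one. Once all values $\delta(p)$ are known, a binary search among $I_1,\dots,I_k$ finds the group of each point. A single pass then finds the maximum of $\sigma$ in every group. These steps take $O(n\log m+n\log k)$ time. Since $k<n$, the total is $O((n+m)\log(n+m))$, and Theorem~\ref{thm:main} is proved.

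\section{Concluding remarks}

The coreset theorem for simple polygons follows from two crossing arguments, and the coreset can be selected using two distances per point. Our proof does not reach the optimal size $\Theta(1/\sqrt{\eps})$ of~\cite{BS}. It would be interesting to know whether a selection rule based on a constant number of distances per point can do so.

The diameter algorithm can be avoided if the running time of~\cite{BT} is all one wants. Use the familiar iteration $v_{i+1}:=\fn(v_i,P)$ from any $v_0\in P$. The distances $\ell_i:=d(v_i,v_{i+1})$ lie in $[D/2,D]$, so $\ell_{i+1}\leq(1+\eps/2)\ell_i$ for some $i=O(1/\eps)$. Run the construction with $a:=v_i$, $b:=v_{i+1}$, and intervals of length at most $\eps\ell_i$, of which $\lceil 4/\eps\rceil$ suffice. Every point of $P$ is within distance $(1+\eps/2)\ell_i$ of both $a$ and $b$, so Lemma~\ref{lem:same} holds with additive error $\eps\ell_i/2$. The remaining arguments go through with $\ell_i$ in place of $D$. Each iteration costs $n$ distance queries, which gives a running time of $O\bigl(m\log m+(n/\eps)\log m+n\log(2/\eps)\bigr)$.

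\begin{thebibliography}{99}

\bibitem{AHV}
P.~K. Agarwal, S.~Har-Peled, and K.~R. Varadarajan.
Approximating extent measures of points.
\emph{J. ACM}, 51(4):606--635, 2004.

\bibitem{AFW}
B.~Aronov, S.~Fortune, and G.~Wilfong.
The furthest-site geodesic Voronoi diagram.
\emph{Discrete Comput. Geom.}, 9:217--255, 1993.

\bibitem{BS}
B.~Banilower and N.~Sitchinava.
Optimal coreset for approximate farthest-neighbor queries in a simple polygon.
arXiv:2612.36081, 2026.

\bibitem{BBT}
M.~de~Berg, P.~Bose, and L.~Theocharous.
On the doubling dimension and the perimeter of geodesically convex sets in fat polygons.
arXiv:2604.14471, 2026.

\bibitem{BT}
M.~de~Berg and L.~Theocharous.
A coreset for approximate furthest-neighbor queries in a simple polygon.
In \emph{Proc. 40th SoCG}, LIPIcs 293, pages 16:1--16:16, 2024. Full version: arXiv:2403.04513.

\bibitem{Bishop}
R.~L. Bishop.
The intrinsic geometry of a Jordan domain.
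\emph{Int. Electron. J. Geom.}, 1(2):33--39, 2008.

\bibitem{BH}
M.~R. Bridson and A.~Haefliger.
\emph{Metric Spaces of Non-Positive Curvature}.
Springer, 1999.

\bibitem{GH}
L.~J. Guibas and J.~Hershberger.
Optimal shortest path queries in a simple polygon.
\emph{J. Comput. Syst. Sci.}, 39(2):126--152, 1989.

\bibitem{HS}
J.~Hershberger and S.~Suri.
Matrix searching with the shortest-path metric.
\emph{SIAM J. Comput.}, 26(6):1612--1634, 1997.

\bibitem{Kirkpatrick}
D.~Kirkpatrick.
Optimal search in planar subdivisions.
\emph{SIAM J. Comput.}, 12(1):28--35, 1983.

\bibitem{Kluk}
K.~Kluk, H.~Le, W.~Nadara, M.~Pilipczuk, H.~Tierno, and Vinayak.
A polynomial coreset for furthest neighbor in planar metrics.
arXiv:2603.28100, 2026.

\bibitem{LP}
J.~Li and M.~Parter.
Planar diameter via metric compression.
In \emph{Proc. 51st STOC}, 2019. arXiv:1912.11491.

\bibitem{PSR}
R.~Pollack, M.~Sharir, and G.~Rote.
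Computing the geodesic center of a simple polygon.
\emph{Discrete Comput. Geom.}, 4:611--626, 1989.

\bibitem{Suri}
S.~Suri.
Computing geodesic furthest neighbors in simple polygons.
\emph{J. Comput. Syst. Sci.}, 39(2):220--235, 1989.

\bibitem{Toussaint}
G.~T. Toussaint.
Computing geodesic properties inside a simple polygon.
\emph{Revue d'Intelligence Artificielle}, 3(2):9--42, 1989.

\bibitem{WY}
O.~Weimann and R.~Yuster.
Approximating the diameter of planar graphs in near linear time.
\emph{ACM Trans. Algorithms}, 12(1), 2016. arXiv:1112.1116.

\end{thebibliography}

\end{document}
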